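# Rank and Solvability in Fixed-Point Logic with Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixed-point logic with counting (FPC) has two standard extensions by linear algebra over finite fields. Solvability logic tests whether a linear system has a solution, and rank logic computes the rank of a matrix. It is open whether they are equally expressive.

We show that matrix rank is not FPC-reducible to solvability. More generally, the number of alternations between counting and solvability induces a strict hierarchy, and no level of it contains rank logic. In the other direction, we prove that the two logics coincide on connected graphs of maximum degree three, where solvability over $\mathbb F_2$ defines the rank over all prime fields. The question for arbitrary structures remains open.

## 1. Introduction

The search for a logic capturing polynomial time has led to several extensions of FPC. Cai, Fürer, and Immerman [4] showed that FPC misses a polynomial-time query, and this query amounts to solving a linear system over $\mathbb F_2$. One can close the gap by adding quantifiers for solvability, which gives *solvability logic* FPS [5]. One can also add operators for matrix rank, which gives *rank logic* FPR [6].

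A system is solvable exactly if its coefficient matrix and its augmented matrix have the same rank, so $\mathrm{FPS}\le\mathrm{FPR}$. On ordered structures the converse is easy: count the columns that are not spanned by earlier ones. Without an order, this algorithm is unavailable. Whether FPS nevertheless defines the rank was asked by Dawar, Grädel, Holm, Kopczyński, and Pakusa [5] and again by Grädel and Pakusa [9].

Grädel and Pakusa gave two partial answers. Without counting and fixed points, rank is more expressive than solvability. With them, the logics agree on certain generalized CFI structures, whose automorphism groups are abelian and whose orbits can be ordered in FPC. We improve on both answers, but we do not decide the general question.

**Results.** We stratify FPS by how often counting and solvability alternate. The level $\mathsf C_0$ is FPC. The level $\mathsf S_d$ applies fixed points and solvability quantifiers to $\mathsf C_d$, and $\mathsf C_{d+1}$ applies fixed points and counting to $\mathsf S_d$.

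**Theorem 1.1.** *We have $\mathsf C_0<\mathsf S_0<\mathsf C_1<\mathsf S_1<\cdots$. Every separation is witnessed by a query definable in first-order logic with rank over $\mathbb F_2$. In particular, no level contains rank logic.*

Without counting and fixed points, nested solvability quantifiers over one prime field collapse to a single quantifier [5, 9]. Theorem 1.1 rules out every such normal form in the presence of counting. At the bottom of the hierarchy, the rank problem itself is a witness.

**Theorem 1.2.** *The rank over $\mathbb F_2$ is not definable in $\mathsf S_0$. No FPC-interpretation reduces the problem whether $\operatorname{rk}_2(M)\ge |P|$, for a matrix $M$ and a set $P$, to solvability over a fixed prime field.*

Thus every definition of the rank has to apply counting to the answers of solvability tests. For degree three this is also enough. Let $\mathcal D_d$ be the class of structures in which a relation $E$ forms a connected graph of maximum degree at most $d$ on the whole universe. All other relations are unrestricted. Let $\mathrm{FPR}^*$ be rank logic with the prime given as an input.

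**Theorem 1.3.** *Let $d\ge3$.*

1. *On $\mathcal D_d$, the rank over $\mathbb F_p$ is FPC-definable, uniformly for all primes $p\ge d$.*
2. *On $\mathcal D_3$, the rank over $\mathbb F_2$ is definable in $\mathsf C_1$. Moreover, $\mathrm{FPR}^*$ is as expressive on $\mathcal D_3$ as FPC with solvability over $\mathbb F_2$ alone.*

Hence $\mathrm{FPS}=\mathrm{FPR}=\mathrm{FPR}^*$ on $\mathcal D_3$. The theorem needs neither abelian automorphism groups nor definable orbits.

**Our Techniques.** For Theorem 1.3, we place the matrix in a definable coherent configuration. The degree bound forces the sizes of its relations to have only small prime factors. For large primes, the adjacency algebra is then semisimple, and the rank can be read off a characteristic polynomial. For degree three, all sizes are powers of two, and the columns form the leaves of definable binary trees. We cannot order the leaves, but we can average the greedy algorithm over all orders respecting the trees.

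For Theorems 1.1 and 1.2, we alternate two constructions. A CFI layer hides a bit from counting, and a majority layer hides a bit from solvability. For majority layers, we transport solutions between structures along Nullstellensatz designs for the bijective pigeonhole principle.

**Related Work.** Rank logic does not capture polynomial time [12], and neither do more general linear-algebraic operators [7]. Choiceless Polynomial Time [15] and cohomological equivalence [10] were recently shown to fall short as well. These results do not compare rank with solvability.

Several of our tools come from earlier work. Lichter [13] nested CFI constructions to force the nesting of logical operators. The designs are due to Beame and Riis [1], and linear relaxations of isomorphism of the same type were studied by Berkholz and Grohe [2]. Semisimplicity in coprime characteristic was used for CFI structures by Dawar, Grädel, and Pakusa [8]. Lemma 3.1 is a combinatorial version of the classical bound on edge stabilizers in graphs of bounded degree [18, 14]. The semisimplicity criterion in Lemma 3.3 and the structure of 2-schemes in Lemma 3.4 are known [11, 17]. We include their short proofs.

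**Structure of this Article.** Section 2 fixes notation. Section 3 proves Theorem 1.3. Section 4 provides the designs, and Section 5 proves Theorems 1.1 and 1.2. Section 6 lists what remains open.

## 2. Preliminaries

We write $[n]=\{1,\dots,n\}$. Structures are finite and relational, and $A$ denotes the universe of $\mathfrak A$.

**Logics.** We follow the definitions in [9]. FPC has an element sort and a number sort. Numeric variables bound by quantifiers, fixed points, or counting terms range up to the value of a closed term. An *expression* is a formula or a numeric term.

For every prime $p$, the operator $\mathrm{rk}_p$ returns the rank over $\mathbb F_p$ of a definable matrix. Rows and columns are indexed by tuples of elements and bounded numbers. The quantifier $\mathrm{slv}_p$ applies to a formula defining a 0/1-matrix $M$ and states that $Mx=\mathbf 1$ is solvable over $\mathbb F_p$. Other definable systems can be put into this form by quantifier-free transformations [5, 9].

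FPR and FPS add these operators for all primes, so every single formula uses finitely many primes. In $\mathrm{FPR}^*$, the prime is a polynomially bounded numeric argument.

**Alternation Levels.** Let $\mathcal F$ be a set of expressions. Start with the atomic expressions and the members of $\mathcal F$ that have no free relation variables. Close under arithmetic, Boolean connectives, quantifiers, and inflationary fixed points. We obtain $\mathsf S(\mathcal F)$ if we additionally allow solvability quantifiers, and $\mathsf C(\mathcal F)$ if we instead allow counting terms. Set
$$\mathsf C_0=\mathrm{FPC},\qquad \mathsf S_d=\mathsf S(\mathsf C_d),\qquad \mathsf C_{d+1}=\mathsf C(\mathsf S_d).$$

**Counting Types.** Fix $K$. The *type* of a tuple of length at most $K$ is its type in $K$-variable counting logic. It determines the types of all subtuples and rearrangements. If $|\bar u|<K$, then the type of $\bar u$ determines the number of $v$ for which $\bar uv$ has a given type.

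We use two standard facts [16]. First, FPC defines a linear order on the types. The usual refinement procedure also does so when the structure carries a family of relations indexed by bounded numbers. Second, by the Immerman–Vardi Theorem, FPC defines every polynomial-time function of data stored on the number sort.

**Coherent Configurations.** A *coherent configuration* on a set $X$ is a partition of $X^2$ into *basis relations* with three properties:

1. The diagonal is a union of basis relations.
2. The transpose of a basis relation is a basis relation.
3. For basis relations $R,S,T$, the number of $z$ with $(x,z)\in R$ and $(z,y)\in S$ is the same for all $(x,y)\in T$.

The numbers in the third property are the *intersection numbers*. The diagonal basis relations partition $X$ into *fibers*. A union of basis relations inside one fiber is a regular digraph. We write $A_R$ for the 0/1-matrix of a relation $R$. Over every commutative ring, the matrices of the basis relations span an algebra, the *adjacency algebra*.

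## 3. Defining the Rank on Graphs of Bounded Degree

Fix $\mathfrak A\in\mathcal D_d$ and a matrix $M$ with polynomially bounded entries. After duplicating rows and columns and adding zero rows and columns, we may assume that both are indexed by $X=A^k\times[N]$ with $k\ge1$. Here $N$ is polynomially bounded.

We treat $M$ as an additional relation, so our formulas apply to every matrix. A structure with one element is ordered, and we may ignore this case. We fix an edge $ab$ as a parameter.

### 3.1. The Configuration of a Matrix

A partition of a graph is *equitable* if, for all cells $Y$ and $Z$, all vertices of $Y$ have equally many neighbors in $Z$.

**Lemma 3.1.** *In every equitable partition of $(A,E)$ in which $\{a\}$ and $\{b\}$ are cells, all prime factors of all cell sizes are less than $d$.*

*Proof.* The distance to $\{a,b\}$ is constant on every cell. We use induction on this distance. Cells at distance zero are singletons.

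A cell $Y$ at distance $i+1$ is adjacent to some cell $Z$ at distance $i$. Every vertex of $Z$ has a neighbor at distance at most $i$. Hence the number $s$ of its neighbors in $Y$ satisfies $1\le s\le d-1$. Counting the edges between $Y$ and $Z$ shows that $|Y|$ divides $s|Z|$. ∎

**Lemma 3.2.** *With parameters $a$ and $b$, FPC defines a coherent configuration on $X$ and a linear order on its basis relations. For every basis relation $R$, the matrix $M$ is constant on $R$, and all prime factors of $|R|$ are less than $d$.*

*Proof.* Expand $\mathfrak A$ by the constants $a,b$ and the relations
$$\{\bar u\bar v\in A^{2k}: M((\bar u,i),(\bar v,j))=c\}$$
for all $i,j,c$. Consider types with $K=3k$ variables. For a realized type $\tau$ of $2k$-tuples and $i,j\in[N]$, put
$$R_{\tau,i,j}=\{((\bar u,i),(\bar v,j)):\bar u\bar v\text{ has type }\tau\}.$$
These relations are ordered in FPC, and $M$ is constant on each of them. They form a coherent configuration, because the type of a $2k$-tuple determines the number of its extensions to each type of $3k$-tuples.

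Let $|\bar u|<2k$, and partition the vertices $v$ by the type of $\bar uv$. Since $|\bar uv|<K$, this partition is equitable. It has $\{a\}$ and $\{b\}$ as cells, so Lemma 3.1 applies. The number of tuples with the type of $\bar uv$ is the number of tuples with the type of $\bar u$ times the size of the cell of $v$. Induction on the length proves the claim about $|R_{\tau,i,j}|$. ∎

The *table* of this configuration lists its intersection numbers and, for every basis relation, its size, its transpose, its value in $M$, and whether it is diagonal. FPC defines the table on the number sort.

### 3.2. Large Primes

**Lemma 3.3.** *If a prime $p$ divides the size of no basis relation, then $\operatorname{rk}_p(M)$ can be computed from the table in time polynomial in $|X|$ and $p$.*

*Proof.* Let $\mathcal W$ be the adjacency algebra over $\mathbb F_p$. Suppose that $z=\sum_R z_RA_R$ lies in its radical. Then $zA_R^{\mathsf T}$ is nilpotent, so
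$$0=\operatorname{tr}(zA_R^{\mathsf T})=z_R|R|$$
for every $R$. Thus $z=0$, and $\mathcal W$ is semisimple.

The reduction of $M$ modulo $p$ lies in $\mathcal W$. By semisimplicity, there is a $g\in\mathcal W$ with $MgM=M$. This is a linear system for the coefficients of $g$, which we solve using the intersection numbers. The matrix $e=Mg$ is idempotent and has the same rank $r$ as $M$. Its characteristic polynomial is therefore $t^{|X|-r}(t-1)^r$.

Lift the coefficients of $e$ to $\{0,\dots,p-1\}$, obtaining a matrix $\tilde e$ in the adjacency algebra over $\mathbb Z$. The table yields the coefficients and traces of $\tilde e^{\,i}$ for all $i\le|X|$. These integers have polynomially many bits. Newton's identities give the characteristic polynomial of $\tilde e$. Its reduction modulo $p$ determines $r$. ∎

### 3.3. The Prime Two

Now let $d=3$, so the size of every basis relation is a power of two. Call an equivalence relation on a fiber *admissible* if it is a union of basis relations. By regularity, all its classes have the same size.

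**Lemma 3.4.** *Let $e\neq F^2$ be admissible on a fiber $F$. There is a basis relation $R$ such that $e\cup(e\circ R\circ e)$ is admissible and each of its classes consists of two $e$-classes.*

*Proof.* For a basis relation $R\subseteq F^2$, let $\bar R$ be the set of pairs $(C,D)$ of $e$-classes with $R\cap(C\times D)\neq\emptyset$. The $(x,y)$-entry of $A_eA_RA_e$ is $|R\cap([x]_e\times[y]_e)|$. This matrix lies in the adjacency algebra over $\mathbb Z$, which has two consequences.

First, its support $e\circ R\circ e$ is a union of basis relations. So each $\bar R$ is regular. If $\bar R$ and $\bar S$ intersect, then $S\subseteq e\circ R\circ e$ and vice versa, so $\bar R=\bar S$. Hence these relations partition $(F/e)^2$.

Second, $|R\cap(C\times D)|$ is the same for all $(C,D)\in\bar R$. Thus $|\bar R|$ divides $|R|$. It follows that $|F/e|$ and the degree of every $\bar R$ are powers of two.

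The degrees of the distinct $\bar R$ sum to the even number $|F/e|$. So an even number of them have degree one. These are permutations of $F/e$ and include the identity. The composition of two of them is a union of relations $\bar T$ and has degree one, so it is a single such relation. They therefore form a group of even order.

Choose an involution $\bar R$ in this group. It is disjoint from the identity and so has no fixed point. The relation $R$ is as required. ∎

For a fiber $F$ of size $2^h$, we start with equality and repeatedly apply Lemma 3.4, always taking the least suitable $R$. This gives admissible relations
$$e_0\subset e_1\subset\dots\subset e_h=F^2$$
where the classes of $e_i$ have size $2^i$. The sequence is computable from the table, so it is FPC-definable.

The fibers are ordered. Let $F^{<}$ be the union of the fibers before $F$. For $x\in F$ and $\sigma\in\{0,1\}^h$, define
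$$P(x,\sigma)=F^{<}\cup\bigcup_{i:\,\sigma_i=1}\big([x]_{e_i}\setminus[x]_{e_{i-1}}\big).$$
Let $n_F$ be the number of pairs $(x,\sigma)$ such that column $x$ of $M$ is not in the $\mathbb F_2$-span of the columns in $P(x,\sigma)$.

**Lemma 3.5.** *We have $\operatorname{rk}_2(M)=\sum_F n_F/|F|$, and every summand is an integer.*

*Proof.* Let $\delta_F$ be the rank of the columns in $F^{<}\cup F$ minus the rank of those in $F^{<}$. The numbers $\delta_F$ sum to $\operatorname{rk}_2(M)$.

For every $i\in[h]$ and every $e_i$-class, decide by an independent fair coin which of its two $e_{i-1}$-classes comes first. This defines a linear order on $F$. For every outcome, exactly $\delta_F$ columns in $F$ are not spanned by $F^{<}$ and their predecessors in $F$.

Fix $x\in F$, and let $\sigma_i=1$ if $[x]_{e_{i-1}}$ comes second in $[x]_{e_i}$. Then $\sigma$ is uniform on $\{0,1\}^h$. The predecessors of $x$, together with $F^{<}$, form $P(x,\sigma)$. Taking expectations gives $\delta_F=2^{-h}n_F$. ∎

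*Proof of Theorem 1.3.* Part 1 follows from Lemmas 3.2 and 3.3 and the Immerman–Vardi Theorem.

For Part 2, encode $\sigma$ as a number below $|F|$. Membership in $P(x,\sigma)$ is FPC-definable. One $\mathrm{slv}_2$-quantifier tests whether these columns span column $x$. Counting and arithmetic then define the sum in Lemma 3.5.

In both parts, the result does not depend on the edge $ab$, so the parameters can be quantified existentially. The definition for Part 2 lies in $\mathsf C_1$.

Finally, take an $\mathrm{FPR}^*$-formula. Replace its rank terms from the inside out, substituting the defining term of each matrix for $M$. Use Part 1 for odd primes and the definition above for the prime two. The resulting formula is equivalent on $\mathcal D_3$ and uses only FPC and $\mathrm{slv}_2$. ∎

## 4. Designs

A *matching* between finite sets $I$ and $J$ is a partial injection from $I$ to $J$.

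**Definition 4.1.** A *$k$-design* between $I$ and $J$ over $\mathbb F_p$ is an $\mathbb F_p$-valued function $D$ on the matchings of size at most $k$. It satisfies $D(\emptyset)=1$ and
$$\sum_{j'\notin\operatorname{im}\rho}D(\rho\cup\{i\mapsto j'\})=D(\rho)=\sum_{i'\notin\operatorname{dom}\rho}D(\rho\cup\{i'\mapsto j\})$$
whenever $|\rho|<k$, $i\notin\operatorname{dom}\rho$, and $j\notin\operatorname{im}\rho$.

Every bijection gives a design, namely the indicator function of its restrictions. Designs can also be multiplied. Given designs between $I_t$ and $J_t$, we obtain one between $\biguplus_t I_t$ and $\biguplus_t J_t$. Its value on a matching that respects the decomposition is the product of the values on the parts, and its value is zero otherwise.

The bijective pigeonhole principle for $I$ and $J$ has variables $x_{ij}$. It consists of the polynomials $x_{ij}^2-x_{ij}$, $\sum_jx_{ij}-1$, and $\sum_ix_{ij}-1$, and the products $x_{ij}x_{ij'}$ and $x_{ij}x_{i'j}$ for $j\ne j'$ and $i\ne i'$. We use the following consequence of the degree lower bound of Beame and Riis.

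**Lemma 4.2** ([1]). *For every prime $p$ and every $k$, there are an $n\geq1$ and a power $q$ of $p$ with the following property. The bijective pigeonhole principle for sets of sizes $n+q$ and $n$ has no Nullstellensatz refutation of degree at most $k+1$ over $\mathbb F_p$.*

**Lemma 4.3.** *For every $k$ and every finite set $\Omega$ of primes, there are $\Delta\ge1$ and $n_0\geq1$ with the following property. If $|I|,|J|\ge n_0$ and $|I|-|J|\in\{0,\pm\Delta\}$, then there is a $k$-design between $I$ and $J$ over $\mathbb F_p$ for every $p\in\Omega$.*

*Proof.* Take $n_p$ and $q_p$ from Lemma 4.2. By linear duality, there is a linear functional on the polynomials of degree at most $k+1$ that maps $1$ to $1$ and vanishes on all multiples of the axioms within this degree. Its values on the monomials $\prod_{(i,j)\in\rho}x_{ij}$ form a $k$-design between sets of sizes $n_p+q_p$ and $n_p$.

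Let $\Delta=\prod_{p\in\Omega}q_p$, and let $n_0\geq1$ be at least $\Delta n_p$ for every $p\in\Omega$. If $|I|=|J|$, use a bijection. Otherwise, split $I$ and $J$ into $\Delta/q_p$ pairs of sets of sizes $n_p+q_p$ and $n_p$, and one pair of sets of equal size. Multiply the corresponding designs. ∎

For $S\subseteq I$ and $T\subseteq J$, let $\operatorname{Cov}(S,T)$ be the set of matchings $\rho$ such that $S\subseteq\operatorname{dom}\rho$, $T\subseteq\operatorname{im}\rho$, and every pair $(i,j)\in\rho$ has $i\in S$ or $j\in T$. Every such $\rho$ has a unique restriction $\rho_S\in\operatorname{Cov}(S,\emptyset)$.

**Lemma 4.4.** *Let $D$ be a $k$-design and $|S|+|T|\le k$. For every function $g\colon\operatorname{Cov}(S,\emptyset)\to\mathbb F_p$,*
$$\sum_{\rho\in\operatorname{Cov}(S,T)}D(\rho)\,g(\rho_S)=\sum_{\rho\in\operatorname{Cov}(S,\emptyset)}D(\rho)\,g(\rho).$$
*The same holds with the two sides exchanged. In particular, the values of $D$ on $\operatorname{Cov}(\emptyset,T)$ sum to $1$.*

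*Proof.* Fix $\rho\in\operatorname{Cov}(S,\emptyset)$. Cover the elements of $T\setminus\operatorname{im}\rho$ one at a time, applying Definition 4.1 at each step. The values of $D$ on the resulting extensions sum to $D(\rho)$. ∎

## 5. Nesting Counting and Solvability

Fix $k\geq1$ and a finite set $\Omega$ of primes. Take $\Delta$ and $n_0$ from Lemma 4.3, and set $N=n_0+k$.

### 5.1. The Structures

We define rooted structures $\mathfrak U_h$ and $\mathfrak V_h$ of *height* $h$. Their signature does not depend on $k$ or $\Omega$. At height zero, both consist of one vertex. A unary relation $L$ holds in $\mathfrak U_0$ and fails in $\mathfrak V_0$.

At positive height, the structure has a new root and several *children*, each a copy of $\mathfrak U_{h-1}$ or $\mathfrak V_{h-1}$. A binary relation leads from the root to all other new vertices and to the roots of the children.

**Majority Layers.** For even $h>0$, the structure $\mathfrak U_h$ has $N+\Delta$ children $\mathfrak U_{h-1}$ and $N$ children $\mathfrak V_{h-1}$. In $\mathfrak V_h$, the two numbers are exchanged.

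**CFI Layers.** For odd $h$, we use the complete base graph on $[k+1]$. Let $E(v)$ be the set of base edges at $v$. For $\varepsilon\in\mathbb F_2^{k+1}$, the structure has the following components.

- For every base edge $e$, there are two *edge vertices* $(e,0)$ and $(e,1)$, joined by a partner relation.
- For every base vertex $v$ and every $g\in\mathbb F_2^{E(v)}$, there is a *gadget vertex* $(v,g)$. It is adjacent to $(e,g_e)$ for all $e\in E(v)$.
- For every $v$ and $c\in\mathbb F_2$, there is a child whose root is adjacent to all $(v,g)$ with $\sum_e g_e=c$. This child is $\mathfrak U_{h-1}$ if $c=\varepsilon_v$ and $\mathfrak V_{h-1}$ otherwise.

Unary relations mark the edge and gadget vertices. We obtain $\mathfrak U_h$ for $\varepsilon=0$ and $\mathfrak V_h$ for $\varepsilon=(1,0,\dots,0)$. The *bundle* at $v$ consists of the gadget vertices and the two children at $v$.

A *part* is a copy of some $\mathfrak U_j$ or $\mathfrak V_j$ occurring in this recursion. Its *kind* is $\mathfrak U$ or $\mathfrak V$, respectively.

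**Lemma 5.1.** *For every $h$, there is a formula $\varphi_h(x)$, independent of $k$ and $\Omega$, that holds at the root of a part of height $h$ exactly if its kind is $\mathfrak U$. We can choose $\varphi_{2d}\in\mathsf C_d$ and $\varphi_{2d+1}\in\mathsf S_d$. All these formulas are expressible in first-order logic with rank over $\mathbb F_2$.*

*Proof.* Let $\varphi_0(x)=L(x)$. For even $h>0$, count whether most children satisfy $\varphi_{h-1}$.

For odd $h$, call a gadget vertex *selected* if it is adjacent to the root of a child satisfying $\varphi_{h-1}$. Introduce an unknown $y_z\in\mathbb F_2$ for every edge vertex $z$ of the layer, and consider the system
$$y_{(e,0)}+y_{(e,1)}=1\quad\text{for all }e,\qquad \sum_{e\in E(v)}y_{(e,g_e)}=0\quad\text{for all selected }(v,g).\tag{1}$$
It is first-order definable from $\varphi_{h-1}$.

The first equations say that $y_{(e,c)}=c+s_e$ for some $s_e\in\mathbb F_2$. The others then become $\sum_{e\in E(v)}s_e=\varepsilon_v$. The base graph is connected, so these equations are solvable exactly if $\sum_v\varepsilon_v=0$.

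Rank terms express both counting and solvability, which gives the last claim. ∎

Fix a height $H$, and put $\mathfrak A=\mathfrak U_H$ and $\mathfrak B=\mathfrak V_H$. A *shape map* is a bijection that preserves all relations except possibly $L$, and preserves the base edge or base vertex of every edge or gadget vertex. By induction, there is a shape map between any two parts of the same height.

For $0\le j<H$, we define the *$j$-units*. If $j$ is odd, they are the parts of height $j$. If $j$ is even, they are the bundles of the parts of height $j+1$. For fixed $j$, the $j$-units are pairwise disjoint and contain all parts of height zero. Shape maps send $j$-units to $j$-units.

**Definition 5.2.** For tuples $\bar u$ in $\mathfrak A$ and $\bar v$ in $\mathfrak B$, write $\bar u\sim_j\bar v$ if some shape map $f\colon\mathfrak A\to\mathfrak B$ satisfies $f(\bar u)=\bar v$ and preserves $L$ on every $j$-unit that meets $\bar u$.

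An expression is *$j$-invariant* if it has the same value at $\bar u$ in $\mathfrak A$ and at $\bar v$ in $\mathfrak B$ whenever $\bar u\sim_j\bar v$. Numeric arguments are the same on both sides. We use the same term for a pair of relations on the two structures.

The empty tuples are related by every $\sim_j$, and atomic formulas of the signature are $j$-invariant. If $j+1<H$, then every $j$-unit lies in a $(j+1)$-unit. Hence $j$-invariance implies $(j+1)$-invariance.

### 5.2. Counting at a CFI Layer

**Lemma 5.3.** *Let $j<H$ be even, $|\bar u|<k$, and $\bar u\sim_j\bar v$. There is a bijection $\lambda\colon A\to B$ with $\bar ux\sim_j\bar v\lambda(x)$ for all $x\in A$.*

*Proof.* Let $f$ witness $\bar u\sim_j\bar v$. Consider a $j$-unit $Z$ that does not meet $\bar u$, say the bundle at the base vertex $t$ of some part. We construct another witness $f_Z$ that maps $Z$ onto $f(Z)$ and preserves $L$ on $Z$.

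Suppose first that $f$ preserves the kinds of the two children in $Z$. Replace $f$ on these children by the canonical isomorphisms between copies. The result is a shape map because children are attached only through their roots.

Otherwise, $f$ exchanges the two kinds. Choose a base vertex $w\ne t$ of the same part such that neither its bundle nor the edge vertices of $tw$ meet $\bar u$. There are $k$ candidates, and every entry of $\bar u$ excludes at most one.

Let $\theta$ exchange the two edge vertices of $tw$ and flip the coordinate $tw$ of all gadget vertices at $t$ and $w$. At both $t$ and $w$, let it exchange the two children by shape maps. Let it fix all other vertices. Then $\theta$ is a shape map of $\mathfrak A$ that fixes $\bar u$ and all $j$-units meeting $\bar u$ pointwise. The witness $f\circ\theta$ maps $Z$ onto $f(Z)$ and preserves the kinds in $Z$. We can now proceed as in the first case.

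Define $\lambda$ as $f_Z$ on every such $Z$ and as $f$ elsewhere. This is a bijection because $f_Z(Z)=f(Z)$. The required relation is witnessed by $f_Z$ for $x\in Z$ and by $f$ for all other $x$. ∎

### 5.3. Solvability at a Majority Layer

Let $j<H$ be odd, and let $f$ witness $\bar u\sim_j\bar v$, where $|\bar u|\le k$. The *blocks* of $\mathfrak A$ and $\mathfrak B$ are the $j$-units that do not meet $\bar u$ and $\bar v$, respectively. A *block map* is a matching between blocks that preserves kinds and sends children of a part $W$ to children of $f(W)$.

A block map $\rho$ acts on the blocks in its domain by the canonical isomorphisms. It acts as $f$ on vertices outside all blocks, and it fixes numbers. All children in a majority layer have the same shape, so $\rho$ extends to a shape map. Therefore
$$\bar u\bar x\sim_j\bar v\rho(\bar x)\quad\text{whenever }\rho\text{ is defined on }\bar x.\tag{2}$$

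The map $f$ is an isomorphism on every $j$-unit meeting $\bar u$, so it preserves the kind of that unit by Lemma 5.1. Thus, for every part $W$ of height $j+1$ and each kind, the numbers of blocks of that kind in $W$ and $f(W)$ differ by $0$ or $\Delta$. Both numbers are at least $N-k=n_0$.

This has two consequences. First, (2) extends $\bar u\sim_j\bar v$ by any one vertex on either side. Second, for every $p\in\Omega$, multiplying the designs of Lemma 4.3 gives a $k$-design $D$ over $\mathbb F_p$ that is supported on block maps.

**Lemma 5.4.** *Let $j<H$ be odd and $p\in\Omega$. If a formula $\psi$ with at most $k$ free element variables is $j$-invariant, then so is every formula obtained from $\psi$ by one $\mathrm{slv}_p$-quantifier whose numeric bounds agree in $\mathfrak A$ and $\mathfrak B$.*

*Proof.* Let $\bar u\sim_j\bar v$ be the parameters, and choose $D$ as above. Let $M_A$ and $M_B$ be the matrices defined by $\psi$ with these parameters. By (2),
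$$M_A(r,c)=M_B(\rho(r),\rho(c))$$
for every block map $\rho$ defined on the row index $r$ and the column index $c$.

Suppose that $M_Ax=\mathbf 1$. Let $S_c$ be the set of blocks met by $c$. All sums below range over block maps, since $D$ vanishes elsewhere. Define
$$x'=\sum_c x_c\sum_{\rho\in\operatorname{Cov}(S_c,\emptyset)}D(\rho)\,\mathbf e_{\rho(c)},$$
where $\mathbf e_{c'}$ is the unit vector of the column $c'$.

Let $r'$ be a row index of $M_B$, and let $T$ be the set of blocks it meets. Then $|S_c|+|T|\le k$, and Lemma 4.4 gives
$$
\begin{aligned}
(M_Bx')_{r'}
&=\sum_c x_c\sum_{\rho\in\operatorname{Cov}(S_c,T)}D(\rho)\,M_B(r',\rho(c))\\
&=\sum_c x_c\sum_{\rho\in\operatorname{Cov}(S_c,T)}D(\rho)\,M_A(\rho^{-1}(r'),c)\\
&=\sum_{\rho\in\operatorname{Cov}(\emptyset,T)}D(\rho)\sum_c M_A(\rho^{-1}(r'),c)\,x_c\\
&=\sum_{\rho\in\operatorname{Cov}(\emptyset,T)}D(\rho)=1.
\end{aligned}
$$
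Hence $M_Bx'=\mathbf 1$. The converse is symmetric. ∎

### 5.4. Separating the Levels

As usual, we move the element parameters of every fixed-point operator into its relation. This does not change the level of an expression. We assume that the resulting expression has at most $k$ element variables and uses only primes in $\Omega$.

**Lemma 5.5.** *Consider such an expression without free relation variables. If it lies in $\mathsf C_d$ and $2d<H$, then it is $2d$-invariant. If it lies in $\mathsf S_d$ and $2d+1<H$, then it is $(2d+1)$-invariant.*

*Proof.* We use induction on the level, and let $j$ be the index claimed for it. Subexpressions from lower levels are $(j-1)$-invariant and hence $j$-invariant. For the remaining subexpressions, we use structural induction, interpreting relation variables by $j$-invariant pairs of relations.

Atomic expressions, arithmetic, and Boolean connectives are immediate. Closed terms have the same value in both structures, so all numeric ranges agree. Element quantifiers preserve invariance by Lemma 5.3 for even $j$ and by (2) for odd $j$. The stages of a fixed point are invariant by induction on the stage, and so is their union.

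Counting terms are added only for even $j$. Repeated application of Lemma 5.3 gives a bijection between the counted tuples that preserves $\sim_j$, so the two counts agree. Solvability quantifiers are added only for odd $j$ and are covered by Lemma 5.4. ∎

*Proof of Theorem 1.1.* The inclusions hold by definition. Let $\Phi_H$ state that the top root satisfies $\varphi_H$. By Lemma 5.1, it distinguishes $\mathfrak U_H$ from $\mathfrak V_H$ for all $k$ and $\Omega$, and it is expressible in first-order logic with rank over $\mathbb F_2$.

For $H=2d+1$, we have $\Phi_H\in\mathsf S_d$. Given any sentence of $\mathsf C_d$, choose $k$ and $\Omega$ for that sentence. By Lemma 5.5, it has the same truth value in $\mathfrak U_H$ and $\mathfrak V_H$. So it is not equivalent to $\Phi_H$.

For $H=2d+2$, the same argument separates $\mathsf S_d$ from $\mathsf C_{d+1}$. ∎

*Proof of Theorem 1.2.* Take $H=2$. For every part of height one, consider the augmented matrix of system (1). Index its rows by the edge vertices and the selected gadget vertices, so each equation of the first type occurs twice. Index its columns by the edge vertices and the root of the part, which stands for the right-hand side. Together with zero rows and columns, these blocks form a first-order definable square matrix $M$ on the universe.

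The homogeneous version of (1) has the same solutions for every $\varepsilon$. Hence the coefficient matrix always has the same rank. The augmented matrix has rank one larger exactly for parts of kind $\mathfrak V$. Therefore
$$\operatorname{rk}_2(M^{\mathfrak V_2})=\operatorname{rk}_2(M^{\mathfrak U_2})+\Delta.$$

Suppose that an $\mathsf S_0$-formula $\psi(\nu)$ states that a given binary relation has rank $\nu$. Substituting the definition of $M$ gives another $\mathsf S_0$-formula. For suitable $k$ and $\Omega$, it is $1$-invariant by Lemma 5.5. This contradicts the displayed equation.

For the second claim, add to both structures a set $P$ of $\operatorname{rk}_2(M^{\mathfrak V_2})$ isolated vertices, and let all shape maps fix these vertices. The proofs of Lemmas 5.3–5.5 are unchanged. The inequality $\operatorname{rk}_2(M)\ge|P|$ now holds in exactly one of the two structures, so it is not definable in $\mathsf S_0$. An FPC-interpretation followed by a solvability test over a fixed prime field would give such a definition. ∎

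## 6. Discussion

Counting and solvability cannot be rearranged into boundedly many rounds. Every definition of the rank must count the answers of solvability tests, and on connected graphs of degree three, one such round suffices.

Whether $\mathrm{FPS}=\mathrm{FPR}$ on all structures remains open. Theorem 1.1 does not separate the two logics, because its queries belong to FPS. For connected graphs of degree four, Theorem 1.3 leaves only the primes two and three. The averaging argument does not directly extend to this case: among three indistinguishable classes, a number cannot specify which of the other two precedes a given one.

Our hierarchy proof also uses that a formula mentions only finitely many primes. It would be interesting to know whether the hierarchy stays strict when the solvability quantifier receives the prime as an input.

## References

1. P. Beame and S. Riis. More on the relative strength of counting principles. In *Proof Complexity and Feasible Arithmetics*, DIMACS Series 39, 1998.
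2. C. Berkholz and M. Grohe. Linear Diophantine equations, group CSPs, and graph isomorphism. SODA 2017.
3. A. Blass, Y. Gurevich, and S. Shelah. On polynomial time computation over unordered structures. *J. Symb. Log.* 67, 2002.
4. J. Cai, M. Fürer, and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.
5. A. Dawar, E. Grädel, B. Holm, E. Kopczyński, and W. Pakusa. Definability of linear equation systems over groups and rings. *Log. Methods Comput. Sci.* 9(4), 2013.
6. A. Dawar, M. Grohe, B. Holm, and B. Laubner. Logics with rank operators. LICS 2009.
7. A. Dawar, E. Grädel, and M. Lichter. Limitations of the invertible-map equivalences. *J. Log. Comput.* 33, 2023.
8. A. Dawar, E. Grädel, and W. Pakusa. Approximations of isomorphism and logics with linear-algebraic operators. ICALP 2019.
9. E. Grädel and W. Pakusa. Rank logic is dead, long live rank logic! *J. Symb. Log.* 84, 2019. arXiv:1503.05423.
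10. A. Gkantzounis. Cohomological $k$-equivalence does not capture graph isomorphism. arXiv:2611.26672, 2026.
11. A. Hanaki. Semisimplicity of adjacency algebras of association schemes. *J. Algebra* 225, 2000.
12. M. Lichter. Separating rank logic from polynomial time. *J. ACM* 70(2), 2023.
13. M. Lichter. Witnessed symmetric choice and interpretations in fixed-point logic with counting. ICALP 2023.
14. E. M. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. *J. Comput. Syst. Sci.* 25, 1982.
15. OpenAI. Choiceless polynomial time with counting does not capture polynomial time. Preprint, github.com/openai/math, 2026.
16. M. Otto. *Bounded Variable Logics and Counting*. Springer, 1997.
17. I. Ponomarenko and A. Rahnamai Barghi. On the structure of $p$-schemes. *J. Math. Sci.* 147, 2007.
18. W. T. Tutte. A family of cubical graphs. *Proc. Cambridge Philos. Soc.* 43, 1947.
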